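\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\bf On the sharp uncertainty relation for the averaged angle variance on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact uncertainty region is determined for the angular momentum variance and Trifonov's averaged angle variance of a particle on the circle. This gives the best possible state-independent relation of Schr\"odinger--Robertson type for this measure, valid for pure and mixed states. The minimum uncertainty states are the ground states of the periodic one-dimensional Schr\"odinger--Newton system, and they are proved to be unique, up to symmetries, at every coupling. At both ends of the range the new bound exceeds by an unbounded factor the one implied by the sharp relation for Judge's variance.
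\end{abstract}

\section*{\large 1. Introduction}

The uncertainty relation between the angle $\vphi$ and the angular momentum $\hat l=-i\,d/d\vphi$ has been discussed since the 1960s and still attracts attention \cite{J63,CN68,T03,BKW,D26}. The inequality $\Delta l\,\Delta\vphi\ge1/2$, suggested by the formal commutator, fails on the eigenstates $e^{im\vphi}/\sqrt{2\pi}$. Even the variance of $\vphi$ is ambiguous, since it depends on where the circle is cut. For the density $p=|\psi|^2$, the mean and the variance on the interval $(\vphi_0-\pi,\vphi_0+\pi)$ are
\[
M(\vphi_0)=\int_{\vphi_0-\pi}^{\vphi_0+\pi}\vphi\,p\,d\vphi,\qquad
D(\vphi_0)=\int_{\vphi_0-\pi}^{\vphi_0+\pi}(\vphi-M)^2p\,d\vphi .
\]
Let a bar denote the average of a periodic function over the circle. Trifonov \cite{T03} removed the dependence on $\vphi_0$ by means of the measures
\[
A\equiv{}_a\Delta^2\vphi=\overline D,\qquad B\equiv{}_b\Delta^2\vphi=\min D .
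\]
With $G(\vphi_0)=\la(\hat l-\la\hat l\ra)\psi|(\vphi-M)\psi\ra$, computed on the same interval, and the mean squared covariance $K=\overline{({\rm Re}\,G)^2}$, he obtained
\begin{equation}\label{tri}
A\,\Delta^2l-K\ \ge\ \overline{({\rm Im}\,G)^2}
\end{equation}
and a similar relation for $B$. The right side of (\ref{tri}) depends on the state. The relation therefore does not say how small $\Delta l$ can be at a given $A$, or which states are the best localized ones.

Here we answer both questions. Earlier bounds are reviewed in section 2. The sharp relation is stated in section 3 and reduced to a uniqueness problem for a nonlinear system, which is solved in section 4. Section 5 gives explicit consequences and compares them with the earlier bounds.

All states are assumed to have finite $\Delta l$. A mixed state $\sum w_n|\psi_n\ra\la\psi_n|$ is treated as the $\ell^2$-valued wave function $\psi=(\sqrt{w_n}\,\psi_n)_n$, and products such as $\psi^*\psi$ include the sum over $n$.

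\section*{\large 2. A brief review of earlier uncertainty bounds}

The oldest periodic measures are built from $\cos\vphi$ and $\sin\vphi$ \cite{CN68}. For the measure $1-|\la e^{i\vphi}\ra|^2$ the optimal states are Mathieu functions \cite{H06}. As stressed in \cite{T03}, this measure does not distinguish a $\pi$-periodic density from the uniform one.

The measure $B$ goes back to Judge \cite{J63}. His conjecture $\Delta l\,\sqrt B\ge\frac12(1-3B/\pi^2)$ was proved in \cite{BMV,EM}, and the optimal states were studied further in \cite{P05}. Busch, Kiukas and Werner \cite{BKW} describe the exact lower boundary of the set of pairs $(B,\Delta^2l)$. It is the graph of a convex function $f_b$, which decreases to zero at $B=\pi^2/3$ and is traced out by the ground states of $\hat l^{\,2}+t\vphi^2$, $|\vphi|\le\pi$, $t\ge0$. Since $A\ge B$, it follows that
\begin{equation}\label{old}
\Delta^2l\ \ge\ f_b(A).
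\end{equation}
To our knowledge no sharp relation has been given for $A$. The method of \cite{BMV,BKW} rests on the fact that, for a fixed center, $B$ is the mean value of an operator. The measure $A$ is instead quadratic in the density, and it leads to a nonlinear equation of Schr\"odinger--Newton type.

On the real line the ground state of that equation is unique, by a theorem of Choquard and Stubbe \cite{CS07}. On the three-dimensional torus uniqueness up to translations was proved for large side length \cite{FS21}. The one-dimensional periodic system has been studied numerically as a model of dark matter \cite{Z21}. We know of no uniqueness theorem for it that covers all couplings, and this is what the uncertainty problem requires.

\section*{\large 3. Sharp uncertainty relation based on the averaged variance}

We first bring $A$ to a form that does not mention the cut. The variance $D$ is half the mean squared difference of the coordinates of two independent points. For points at arc distance $d$ this difference is $2\pi-d$ for a fraction $d/2\pi$ of the cuts, and $d$ for the other cuts. The average of its square is $d(2\pi-d)$. Hence
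\begin{equation}\label{ker}
A=\iint k(x-y)\,p(x)p(y)\,dx\,dy,
\end{equation}
where, for $|x|\le2\pi$,
\[
k(x)=\tfrac12|x|(2\pi-|x|)=\frac{\pi^2}3-2\sum_{n\ge1}\frac{\cos nx}{n^2}.
\]
The kernel $k$ increases with the arc distance. Put $\rho=2\pi p$ and $u=\sqrt\rho$, and let $g$ be the periodic function with $g'=\rho-1$ and $\overline g=0$. Then
\begin{equation}\label{W}
W:=\frac{\pi^2}3-A=2\sum_{n\ge1}\frac{|\la e^{in\vphi}\ra|^2}{n^2}=\overline{g^2}.
\end{equation}
Thus $0<A\le\pi^2/3$, and the upper value is taken only by the uniform density. Up to normalization $W$ is Watson's goodness-of-fit functional \cite{W61}. It also equals the squared quadratic Wasserstein distance from $p$ to the uniform density \cite{G20}.

For $t>0$ consider the $2\pi$-periodic solutions of
\begin{equation}\label{SN}
u''=Vu,\qquad V''=2t\,(u^2-1).
\end{equation}
They satisfy $\overline{u^2}=1$. We call a solution {\it one-peak} if $u$ is positive, even, nonconstant, and nonincreasing on $[0,\pi]$. We write $I(u)=\overline{u'^{\,2}}$, and $A(u)$ for the value of $A$ on the density $u^2/2\pi$.

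\medskip\noindent
{\bf Theorem 1.} {\it
{\rm(i)} For $t>1/4$ the system (\ref{SN}) has exactly one one-peak solution $u_t$. For $0<t\le1/4$ it has none.

{\rm(ii)} The map $t\mapsto A(u_t)$ is an analytic bijection of $(1/4,\infty)$ onto $(0,\pi^2/3)$ with negative derivative. Define $f$ by
\[
f(A(u_t))=I(u_t),\qquad f(\pi^2/3)=0 .
\]
Then $f'(A(u_t))=-t$. In particular $f$ is analytic, strictly decreasing and strictly convex on $(0,\pi^2/3)$.

{\rm(iii)} Every pure or mixed state satisfies
\begin{equation}\label{main}
A\,\Delta^2l-K\ \ge\ A\,f(A),
\end{equation}
and therefore $\Delta^2l\ge f(A)$. In either relation equality holds exactly for the eigenstates of $\hat l$ and for the pure states
\begin{equation}\label{mus}
\psi(\vphi)=\frac{e^{im\vphi}}{\sqrt{2\pi}}\,u_t(\vphi-\vphi_c),\qquad m\in\mathbb Z,\ \ \vphi_c\in\mathbb R,\ \ t>1/4 .
\end{equation}
At fixed $A$, each of $\Delta^2l$ and $\Delta^2l-K/A$ takes every value in $[f(A),\infty)$.}

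\medskip
The proof uses the following statement, which is established in section 4.

\medskip\noindent
{\bf Proposition.} {\it There is no one-peak solution for $0<t\le1/4$, and there is at most one for each $t>1/4$. Any one-peak solution belongs to an analytic family of such solutions defined for all $t>1/4$. Along this family $dW/dt>0$, and $u\to1$ uniformly as $t\downarrow1/4$.}

\medskip\noindent
{\it Reduction to the density.} Write $\psi^*(\hat l-\la\hat l\ra)\psi=j-ip'/2$ with $j$ real. The pointwise Cauchy--Schwarz inequality gives a form of the Hoffmann-Ostenhof bound \cite{HO},
\begin{equation}\label{HO}
\Delta^2l\ \ge\ I(u)+\int_{p>0}\frac{j^2}{p}\,d\vphi .
\end{equation}
Further, $G=\int(\vphi-M)(j+ip'/2)\,d\vphi$, so that
\begin{equation}\label{CS}
({\rm Re}\,G)^2\le D(\vphi_0)\int_{p>0}\frac{j^2}p\,d\vphi,\qquad
{\rm Im}\,G=\tfrac12\big(\rho(\vphi_0+\pi)-1\big).
\end{equation}
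Averaging over $\vphi_0$ and using (\ref{HO}), we find
\begin{equation}\label{red}
A\,\Delta^2l-K\ \ge\ A\,I(u).
\end{equation}

Suppose that equality holds in (\ref{red}) and that $p>0$ everywhere. Then for almost every cut $j/p$ is a multiple of $\vphi-M(\vphi_0)$. A nonzero multiple has its only jump at the cut, so two different cuts force $j=0$. Equality in (\ref{HO}) then gives $\psi'=(i\la\hat l\ra+u'/u)\psi$. Hence $\psi$ is $e^{i\la\hat l\ra\vphi}u$ times a constant vector. The state is therefore pure, and periodicity makes $\la\hat l\ra$ an integer. Conversely, such states give equality in (\ref{red}) and have $K=0$.

\medskip\noindent
{\it The variational problem.} For $t>0$ we minimize
\[
E_t(u)=I(u)+tA(u)
\]
over real periodic $u\in H^1$ with $\overline{u^2}=1$. A minimizer exists because bounded sets in $H^1$ are relatively compact in the uniform norm. Since $E_t(|u|)=E_t(u)$, it suffices to consider $u\ge0$. By (\ref{W}) the Euler--Lagrange equation is $u''=Vu$ with $V'=2tg$, which gives (\ref{SN}). A nonnegative minimizer is thus analytic. It is also positive, because a zero would be a double zero.

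Its shape follows from two-point symmetrization \cite{BT76}. Let $\sigma$ be a reflection of the circle and $H$ one of the two half circles that it exchanges. Let $u^H$ equal $\max(u,u\circ\sigma)$ on $H$ and $\min(u,u\circ\sigma)$ on $\sigma H$. This operation preserves $I$ and the norm. With $p_\pm=p\pm p\circ\sigma$ and $k_\pm=k(x-\sigma y)\pm k(x-y)$, formula (\ref{ker}) reads
\[
A=\frac12\iint_{H\times H}\big[k_+\,p_+(x)p_+(y)-k_-\,p_-(x)p_-(y)\big]\,dx\,dy .
\]
Here $k_-\ge0$, and the operation replaces $p_-$ by $|p_-|$. So $u^H$ is again a minimizer, and it is analytic. It agrees with $u$ or with $u\circ\sigma$ on some arc, hence everywhere. Consequently $u-u\circ\sigma$ does not change sign on $H$.

Let $u$ be nonconstant, with a global maximum placed at $0$. Take $\sigma\vphi=2c-\vphi$ and $H=(c-\pi,c)$, where $0<c<\pi$. Apart from finitely many $c$ we have $u(0)>u(2c)$, and therefore $u\ge u\circ\sigma$ on $H$. By continuity this inequality holds for all $c\in[0,\pi]$. The values $c=0$ and $c=\pi$ show that $u$ is even, and the other values give $u'(c)\le0$. Every nonnegative minimizer is therefore either $1$ or a rotated one-peak solution.

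\medskip\noindent
{\it Proof of Theorem 1.} The trial function
\begin{equation}\label{trial}
u=\sqrt{1-\epsilon^2/2}+\epsilon\cos\vphi
\end{equation}
has $I=\epsilon^2/2$ and $W=2\epsilon^2+O(\epsilon^4)$. So the constant is not a minimizer for $t>1/4$. Together with the Proposition this proves (i). It also shows that the nonnegative minimizers of $E_t$ are the rotations of $u_t$ for $t>1/4$, and the constant alone for $t\le1/4$.

By the Proposition, $A(u_t)$ is analytic, has negative derivative, and tends to $\pi^2/3$ as $t\downarrow1/4$. For any fixed $u$ we have $A(u_t)\le A(u)+I(u)/t$. Since $\inf A=0$, it follows that $A(u_t)\to0$ as $t\to\infty$. As $u_t$ is a constrained critical point of $E_t$, we have $dI(u_t)/dt=-t\,dA(u_t)/dt$. This proves (ii).

Take a state with $A<\pi^2/3$, and choose $t$ with $A(u_t)=A$. From $E_t(u)\ge E_t(u_t)$ we get $I(u)\ge f(A)$, with equality only for rotations of $u_t$. If $A=\pi^2/3$, then $u=1$ and $I(u)=f(A)=0$. Now (\ref{red}) and its equality case give (\ref{main}) and the list of optimal states. Finally, multiply an optimal state by $e^{i\lambda\sin\vphi}$. This preserves $A$ and adds to each of $\Delta^2l$ and $\Delta^2l-K/A$ a constant times $\lambda^2$. Both constants are positive, by the equality case. Hence all larger values occur. \hfill$\square$

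\section*{\large 4. Uniqueness of the minimum uncertainty states}

We now prove the Proposition. The main point is that every one-peak solution is strictly stable. Uniqueness then follows by continuation in the coupling, a strategy familiar from other ground state problems \cite{FL13}, and by Serrin's sweeping argument \cite{S72}.

Put $\kappa=2t$, $q=-u'/u$ and $s=q'$, so that $V=q^2-s$. Positive even solutions of (\ref{SN}) correspond, by restriction and reflection, to solutions on $[0,\pi]$ of
\begin{equation}\label{sys}
\begin{gathered}
\rho'=-2q\rho,\qquad q'=s,\qquad s'=2qs-\kappa g,\qquad g'=\rho-1,\\
\rho>0,\qquad q=g=0\ \ \mbox{at }x=0,\pi .
\end{gathered}
\end{equation}
The solution is one-peak when $q\ge0$ and $q\not\equiv0$. In that case
\begin{equation}\label{two}
g''=-2\rho q,\qquad (\rho s)'=-\kappa\rho g .
\end{equation}
The first equation shows that $g>0$ on $(0,\pi)$. The second shows that $\rho s$ is strictly decreasing. Since $\int_0^\pi s\,dx=0$, the function $s$ changes sign exactly once, and
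\begin{equation}\label{open}
s(0)>0>s(\pi),\qquad q>0\ \mbox{ on }(0,\pi).
\end{equation}

We shall twice use an elementary maximum principle. Let $\theta$ be continuous on $[0,\pi]$, vanish at both ends, and satisfy $-(\alpha_1\theta')'+\alpha_2\theta>0$ on $(0,\pi)$, where $\alpha_1,\alpha_2$ are positive and smooth on $(0,\pi)$. Then $\theta>0$ on $(0,\pi)$. Indeed, the differential inequality fails at a nonpositive interior minimum.

\medskip\noindent
{\bf Lemma 1.} {\it For a one-peak solution, $\omega:=sg-qg'$ is positive on $(0,\pi)$.}

\medskip\noindent
{\it Proof.} Put $r=g/q>0$, so that $r'=-\omega/q^2$. From (\ref{sys}),
\begin{equation}\label{om}
(\rho\omega)'=\rho q^2\,(4\rho-2-\kappa r^2).
\end{equation}
Divide by $\rho q^2$ and differentiate. The function $\theta=\rho\omega$ vanishes at both ends and satisfies
\[
-\Big(\frac{\theta'}{\rho q^2}\Big)'+\frac{2\kappa r}{\rho q^2}\,\theta=8q\rho>0 .
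\]
The maximum principle gives $\theta>0$. \hfill$\square$

\medskip
To linearize (\ref{sys}), introduce the operators
\[
\cP=-\frac d{dx}\,\frac1\rho\,\frac d{dx},\qquad \cL=\tfrac12\,\cP\rho\,\cP
\]
in $L^2(0,\pi)$, where $\cP$ has Dirichlet boundary conditions. A variation of a solution satisfies $\delta\rho=(\delta g)'$ and $\delta q=\frac12\cP\,\delta g$. The third equation of (\ref{sys}) gives
\begin{equation}\label{lin}
\cP(\rho\,\delta q)=\kappa\,\delta g+g\,\delta\kappa,\qquad\mbox{that is,}\qquad
(\cL-\kappa)\,\delta g=g\,\delta\kappa .
\end{equation}
The operator $\cL^{-1}=2\cP^{-1}\rho^{-1}\cP^{-1}$ is compact, self-adjoint and positive definite, and its integral kernel is positive. Hence the lowest eigenvalue $\Lambda>0$ of $\cL$ has an eigenfunction $\gamma$ that is positive on $(0,\pi)$. The function
\[
Y=\tfrac12\rho\,\cP\gamma=\Lambda\cP^{-1}\gamma
\]
is positive there too. Thus $\gamma'/\rho$ is strictly decreasing, and the zeros of $\gamma$ at the ends are simple.

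\medskip\noindent
{\bf Lemma 2.} {\it For every one-peak solution, $\Lambda>\kappa$.}

\medskip\noindent
{\it Proof.} Suppose that $\Lambda\le\kappa$. We test $\gamma$ against the two functions $g$ and $\Gamma=\rho q$. From (\ref{sys}),
\begin{align}
\tfrac12\rho\,\cP g&=q, & \cL g&=(\kappa g-4qs)/\rho,\label{Lg}\\
Z:=\tfrac12\rho\,\cP\Gamma&=\rho\,(qs+\kappa g/2), & \cL\Gamma&=4s(\kappa g-qs)+\kappa q(3\rho-2).\label{LG}
\end{align}
For the last formula one uses $Z'/\rho=s^2-2\kappa qg+\kappa(\rho-1)/2$. The functions $g$, $q$, $\Gamma$, $Z$ vanish at both ends, so $g$ and $\Gamma$ lie in the domain of $\cL$.

\smallskip
{\it Step 1: $(\cL-\Lambda)\Gamma$ changes sign once.} By (\ref{LG}), $(\cL-\Lambda)\Gamma=qR$ with
\[
R=4s(\kappa r-s)+(3\kappa-\Lambda)\rho-2\kappa .
\]
Since $s'=q(2s-\kappa r)$ and $r'=-\omega/q^2$, on $(0,\pi)$ we have
\begin{equation}\label{Rp}
R'=-\frac{4s'^{\,2}}q-\frac{4\kappa s\omega}{q^2}-2(3\kappa-\Lambda)\,q\rho .
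\end{equation}
We claim that $R'(x)<0$ at every zero $x\in(0,\pi)$ of $R$. If $s(x)\ge0$, this follows from Lemma 1.

Let $s(x)<0$. Then $R(x)=0$ implies $(3\kappa-\Lambda)\rho(x)>2\kappa$, and in particular $\rho(x)>2/3$. On $[x,\pi)$ we have
\[
s<0,\qquad s'<-\kappa g<0,\qquad qg'=sg-\omega<0 .
\]
So $q$, $g$ and $\rho$ decrease there, while $|s|$ increases. Integrate (\ref{om}) from $x$ to $\pi$ and use $\rho(2-4\rho)\le1/4$. At the point $x$ this gives
\[
\rho\omega\le(\pi-x)\big(\kappa\rho g^2+q^2/4\big).
\]
We also have $(\pi-x)|s(x)|\le q(x)$. Therefore
\[
\frac{4\kappa|s|\omega}{q^2}\le\frac{4\kappa^2g^2}q+\frac{\kappa q}\rho
\le\frac{4s'^{\,2}}q+\frac32\,\kappa q .
\]
Now (\ref{Rp}) yields $R'(x)<\frac32\kappa q-4\kappa q<0$, which proves the claim.

Thus $R$ has at most one zero in $(0,\pi)$, where it passes from positive to negative values. By self-adjointness $\int_0^\pi\gamma qR\,dx=0$. Consequently
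\begin{equation}\label{J}
J(x):=\int_0^x\gamma\,(\cL-\Lambda)\Gamma\,dy>0,\qquad0<x<\pi .
\end{equation}

{\it Step 2: $v=\gamma/\Gamma$ is increasing.} Green's formula gives
\[
\rho J=Y'\Gamma-Y\Gamma'+\gamma'Z-\gamma Z' .
\]
The function $\theta=(\gamma'\Gamma-\gamma\Gamma')/\rho$ vanishes at both ends, and $\theta'=2(\gamma Z-Y\Gamma)/\rho$. Differentiating $\rho\theta'/\gamma^2$, we obtain
\[
-\Big(\frac{\rho\,\theta'}{\gamma^2}\Big)'+\frac{4\rho Y}{\gamma^3}\,\theta=\frac{2\rho J}{\gamma^2}>0 .
\]
By the maximum principle $\theta>0$, so $v'=\rho\theta/\Gamma^2>0$ on $(0,\pi)$. Since $\gamma$ and $\Gamma$ have simple zeros at the ends, $v$ is smooth and positive on $[0,\pi]$.

\smallskip
{\it Step 3: the contradiction.} By (\ref{Lg}),
\[
\Gamma\,(\cL-\kappa)g=-\kappa qgg'-4q^2s=-T',
\]
where
\[
T(x)=\frac43q^3+\frac\kappa3\,qg^2+\frac\kappa3\int_x^\pi\omega g\,dy .
\]
Here $T(\pi)=0$, and $T>0$ on $[0,\pi)$ by Lemma 1. Therefore
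\[
(\Lambda-\kappa)\int_0^\pi\gamma g\,dx=-\int_0^\pi vT'\,dx=v(0)T(0)+\int_0^\pi v'T\,dx>0 .
\]
This contradicts $\Lambda\le\kappa$. \hfill$\square$

\medskip\noindent
{\it Local continuation.} Solve the differential equations in (\ref{sys}) with $q(0)=g(0)=0$, and consider the analytic map
\[
(\rho(0),s(0),\kappa)\mapsto(q(\pi),g(\pi)).
\]
By (\ref{lin}) and Lemma 2, its derivative in the first two variables is invertible at any one-peak solution. By the implicit function theorem, the solutions of (\ref{sys}) near this one form a single analytic curve parametrized by $\kappa$. They are one-peak, because (\ref{open}) persists under $C^1$-small changes of $q$ with zero boundary values. Along the curve
\[
\frac{\partial g}{\partial\kappa}=(\cL-\kappa)^{-1}g=\sum_{n\ge0}\kappa^n\cL^{-n-1}g>0\quad\mbox{on }(0,\pi).
\]
As $W=\pi^{-1}\int_0^\pi g^2dx$, we get $dW/dt>0$.

\medskip\noindent
{\it Global continuation.} A one-peak solution has $0\le g\le\pi$, because $g'>-1$ and $g(\pi)=0$. The function $V=q^2-s$ changes sign by (\ref{open}), and $V'=\kappa g$. Hence $|V|\le\kappa\pi^2$. At the maximum of $q$ we have $q^2=V$, and $\rho$ takes the value $1$ somewhere. It follows that
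\[
0\le q\le\pi\sqrt\kappa,\qquad|s|\le2\pi^2\kappa,\qquad|\ln\rho|\le2\pi^2\sqrt\kappa .
\]
So any sequence of one-peak solutions with $\kappa\to\kappa_*<\infty$ has a uniformly convergent subsequence. Its limit is either a one-peak solution with $\kappa_*>0$, or the trivial solution $\rho=1$, $q=s=g=0$.

Multiply $-q''+2qs=\kappa g$ by $\sin x$, integrate by parts and use (\ref{two}). This gives
\[
\int_0^\pi(1+2s-2\kappa\rho)\,q\sin x\,dx=0 .
\]
Since $q\sin x>0$ on $(0,\pi)$, the trivial limit can occur only for $\kappa_*=1/2$.

Now extend the curve through a given one-peak solution to a maximal interval $(\kappa_-,\kappa_+)\subset(0,\infty)$. At a finite endpoint it cannot accumulate at a one-peak solution, for local continuation would then extend it further. It must therefore tend to the trivial solution, and that endpoint equals $1/2$. Hence $\kappa_-=1/2$ and $\kappa_+=\infty$. In particular there is no one-peak solution with $\kappa\le1/2$.

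\medskip\noindent
{\it Uniqueness.} Let $q_\kappa$ be such a curve, and let $(\tilde\rho,\tilde q,\tilde s,\tilde g)$ be any one-peak solution, with coupling $\kappa_0$. Put
\[
S=\{\kappa\in(1/2,\kappa_0):\ q_\kappa\le\tilde q\ \mbox{ on }[0,\pi]\}.
\]
This set is closed in $(1/2,\kappa_0)$. It is nonempty, because $q_\kappa\to0$ in $C^1$ as $\kappa\downarrow1/2$ and $\tilde q$ satisfies (\ref{open}).

To see that $S$ is open, take $\kappa\in S$ and drop the index. The ratio $\tilde\rho/\rho$ is nonincreasing. So $(\tilde g-g)'=\rho(\tilde\rho/\rho-1)$ can change sign only from positive to negative, and the boundary conditions give $\tilde g\ge g$. For $z=\tilde q-q$ and $h=\sqrt{\rho\tilde\rho}$, the system (\ref{sys}) yields
\[
\Big(\frac{(hz)'}h\Big)'=\kappa g-\kappa_0\tilde g<0\quad\mbox{on }(0,\pi).
\]
Since $z$ vanishes at both ends, $z>0$ on $(0,\pi)$ and $z'(0)>0>z'(\pi)$. These inequalities persist under small changes of $\kappa$, so $S$ is open.

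Hence $S=(1/2,\kappa_0)$, and $q_{\kappa_0}\le\tilde q$. The solution $\tilde q$ also lies on a global curve, so the two solutions may be interchanged. Thus $q_{\kappa_0}=\tilde q$, and the Proposition is proved. \hfill$\square$

\section*{\large 5. Explicit bounds and limiting forms}

Put $U=\overline{(\rho-1)^2}$. By (\ref{CS}), the right side of (\ref{tri}) equals $U/4$. For real, compactly supported $\phi\in H^1(\mathbb R)$ of unit norm, define
\[
\delta(\phi)=\iint|x-y|\,\phi(x)^2\phi(y)^2\,dx\,dy,\qquad
C_*=\pi^2\inf_\phi\ \|\phi'\|^2\,\delta(\phi)^2 .
\]
Up to scaling, this is the variational problem on the line treated in \cite{CS07}.

\medskip\noindent
{\bf Theorem 2.} {\it With $W=\pi^2/3-A$, every state satisfies
\begin{equation}\label{e1}
A\,\Delta^2l-K\ \ge\ \frac{2+3U}{1+2U}\cdot\frac U4\ \ge\ \frac32\;\overline{({\rm Im}\,G)^2}.
\end{equation}
The function $f$ obeys
\begin{align}
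f(A)&\ge\frac W4\,\max\Big(1,\frac9{4A^2}\Big),&&0<A\le\pi^2/3,\label{e2}\\
f(A)&=\frac W4+\frac{W^2}{20}+O(W^3),&&A\to\pi^2/3,\label{e3}\\
f(A)&=\frac{C_*+o(1)}{A^2},&&A\to0,\label{e4}
\end{align}
and $2.81<3\pi^6/1024\le C_*\le\pi$.}

\medskip\noindent
{\it Proof of (\ref{e1}) and (\ref{e2}).} We may assume that $p$ is not uniform. We have $U=\overline{\rho g'}=-2\,\overline{uu'g}$ and $\overline{\rho g^2}=\overline{g^2}+\overline{g^2g'}=W$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{IU}
I(u)\ge\frac{U^2}{4W}.
\end{equation}
Wirtinger's inequality gives $U\ge W$.

The density of the difference $x-y$ in (\ref{ker}), taken modulo $2\pi$, is at most $\int p^2d\vphi=(1+U)/2\pi$. Since $k$ increases with distance, $A$ is at least the mean of $k$ over $|x|\le\pi/(1+U)$. Thus
\[
A\ge\frac{\pi^2}6\,\frac{2+3U}{(1+U)^2},\qquad
W\le\frac{\pi^2}6\,\frac{U(1+2U)}{(1+U)^2},\qquad
\frac{UA}W\ge\frac{2+3U}{1+2U}>\frac32 .
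\]
With (\ref{red}) and (\ref{IU}) this proves (\ref{e1}). Inserting $U\ge W\max(1,3/(2A))$ in (\ref{IU}) and taking $u=u_t$ proves (\ref{e2}).

\medskip\noindent
{\it Proof of (\ref{e3}).} The normalized density $\rho$ and the function $g$ depend analytically on $q$. So (\ref{sys}) is the single equation
\[
-q''+(q^2)'=\kappa\,g[q],\qquad q(0)=q(\pi)=0 .
\]
Its linearization at $q=0$ multiplies $\sin nx$ by $n^2-2\kappa/n^2$. At $\kappa=1/2$ the eigenvalue with $n=1$, and no other, crosses zero, and it does so transversally. By the theorem on bifurcation from a simple eigenvalue \cite{CR71}, the nontrivial solutions near this point form one analytic curve, parametrized by the coefficient $\epsilon$ of $\sin x$ in $q$. The symmetry $q(x)\mapsto-q(\pi-x)$ shows that $\kappa$ and $W$ are even in $\epsilon$.

At second order only the harmonic $\sin2x$ is forced, so $q=\epsilon\sin x+\beta\epsilon^2\sin2x+O(\epsilon^3)$. Omitting third harmonics and terms of order $\epsilon^4$, we have
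\begin{align*}
g&=\big(2\epsilon+(\beta-1)\epsilon^3\big)\sin x+\tfrac12(1+\beta)\epsilon^2\sin2x,\\
-q''+(q^2)'&=(\epsilon-\beta\epsilon^3)\sin x+(1+4\beta)\epsilon^2\sin2x .
\end{align*}
Comparison of coefficients gives $\beta=-1/5$ and $\kappa=\frac12+\frac25\epsilon^2+O(\epsilon^4)$. Also $W=2\epsilon^2+O(\epsilon^4)$. Hence $df/dW=t=\frac14+\frac W{10}+O(W^2)$, and (\ref{e3}) follows by integration.

\medskip\noindent
{\it Proof of (\ref{e4}).} Compress a given $\phi$ into a short arc of the circle. The product $\|\phi'\|\delta(\phi)$ is invariant under dilations, and $A\le\pi\delta(\phi)$ by (\ref{ker}). As the arc shrinks, $A$ runs through all small positive values. Therefore $\limsup A^2f(A)\le C_*$.

For the converse, fix $0<\eta<\pi$ and a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|x|\le\eta/2$ and $0$ for $|x|\ge\eta$. Given a density $p$, formula (\ref{ker}) lets us choose the origin so that $\int kp\,dx\le A$. Then
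\[
N:=\int\chi^2p\,dx\ge1-\frac A{k(\eta/2)} .
\]
Regard $\phi=\chi\sqrt{p/N}$ as a function on the line. Since $k(x)\ge(\pi-\eta)|x|$ for $|x|\le2\eta$, we have
\[
\|\phi'\|\le\frac{\sqrt{I(u)}+\max|\chi'|}{\sqrt N},\qquad
\delta(\phi)\le\frac A{(\pi-\eta)N^2}.
\]
Take $u=u_t$ and let $A\to0$. This gives $\liminf A\sqrt{f(A)}\ge(1-\eta/\pi)\sqrt{C_*}$. Letting $\eta\to0$ proves (\ref{e4}).

Truncated Gaussians show that $C_*\le\pi$. For the lower bound put $F(x)=\int_{-\infty}^x\phi^2$ and $Q=\int\phi^4$, so that $\delta=2\int F(1-F)\,dx$. The Cauchy--Schwarz inequality gives
\[
Q=-2\int\phi\phi'\,(F-\tfrac12)\,dx\le\frac{\|\phi'\|}{\sqrt3},\qquad
Q\delta\ge2\Big(\int_0^1\sqrt{F(1-F)}\,dF\Big)^2=\frac{\pi^2}{32}.
\]
Hence $C_*\ge3\pi^6/1024$. \hfill$\square$

\medskip
By (\ref{e1}), Trifonov's relation (\ref{tri}) stays true when its right side is multiplied by $3/2$. It is therefore never saturated unless that side vanishes. From (\ref{e2}) we also get an explicit counterpart of Judge's inequality,
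\[
\Delta l\cdot{}_a\Delta^2\vphi\ \ge\ \frac{\sqrt3\,\pi}4\Big(1-\frac3{\pi^2}\,{}_a\Delta^2\vphi\Big)^{1/2}.
\]
The linear part $I\ge W/4$ of (\ref{e2}) is known: through the Wasserstein form of $W$, it follows from the logarithmic Sobolev inequality on the circle \cite{We80} and the Otto--Villani theorem \cite{OV00}. Theorem 1 supplies the optimal nonlinear version of that inequality, with all its extremals.

It remains to compare (\ref{main}) with the earlier bound (\ref{old}). For the state $u_t$, integration by parts gives
\[
A-D(0)=\frac2\pi\int_0^\pi x\rho g\,dx>0 .
\]
So $B<A$ in this state, and $f(A)\ge f_b(B)>f_b(A)$ throughout $0<A<\pi^2/3$. Compressing a fixed packet shows that $f_b(A)=O(1/A)$ as $A\to0$. The state (\ref{trial}) has $D(0)=\pi^2/3-4\epsilon+O(\epsilon^2)$, which shows that $f_b(A)=O(W^2)$ as $W\to0$. By (\ref{e3}) and (\ref{e4}), the ratio $f/f_b$ tends to infinity at both ends of the range.

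\section*{\large 4em\hspace{-2.2em}\phantom{x}}\vspace{-4em}
\section*{\large 6. Conclusion}

The uncertainty region of the averaged angle variance $A$ and the angular momentum variance is exactly the set
\[
0<A\le\pi^2/3,\qquad\Delta^2l\ge f(A).
\]
The same function gives the optimal Schr\"odinger--Robertson relation (\ref{main}). Each boundary point belongs to a single state, up to rotations and integer shifts of the angular momentum. The function $f$ is specified through the unique one-peak solution of (\ref{SN}). We have no elementary formula for it, and the constant $C_*$ is only enclosed between $2.81$ and $\pi$.

The sum $\Delta^2l+A$ was proposed in \cite{T03} as a measure of delocalization in phase space, and its minimizers are now identified. More generally, for $0<t\le1/4$ the minimum of $\Delta^2l+tA$ is $t\pi^2/3$, attained only on the eigenstates of $\hat l$. For $t>1/4$ it is $E_t(u_t)$, attained only on the states (\ref{mus}) with that value of $t$. For this measure, the most localized states on the cylinder are therefore the periodic Schr\"odinger--Newton ground states with $t=1$.

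\end{document}
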